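\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem*{TTheorem}{Thomson's Theorem}
\newtheorem*{GTheorem}{Lipschitz Graph Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{Bounded Point Evaluations For Multicyclic Subnormal Operators Without Analytic Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a pure rationally multicyclic subnormal operator. L. Yang proved that $abpe(S)=bpe(S)\cap Int(\sigma(S))$, and that $abpe(S)=bpe(S)$ in the polynomial case. We give a short proof that uses neither analytic capacity nor Thomson's coloring scheme. The maximum principle reduces the theorem to a bound for the diameter of a connected open set on which a Cauchy transform is large. We prove that bound by a covering argument from the classical weak type estimate for the Cauchy integral on Lipschitz graphs.
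\end{abstract}

\section{Introduction}

Throughout, $S$ is a bounded subnormal operator on a separable complex Hilbert space $\mathcal H$. Its minimal normal extension $M$ acts on $\mathcal K\supset\mathcal H$ and has spectral measure $E$. We call $S$ pure if no restriction of $S$ to a nonzero invariant subspace is normal. We write $\sigma(S)$ and $\sigma_e(S)$ for the spectrum and the essential spectrum, $\mathcal P$ for the polynomials, and $Rat(X)$ for the rational functions with no poles in a compact set $X$. Recall that $\sigma(M)\subset\sigma(S)$ and that $f(S)=f(M)|_{\mathcal H}$ for $f\in Rat(\sigma(S))$; see Chapter II of \citet{conway}. The open disk with center $z$ and radius $r$ is $B(z,r)$. For a vector or matrix $v$, the symbol $|v|$ means the sum of the moduli of its entries.

We treat two cases together. In the polynomial case put $\mathcal R=\mathcal P$ and $\Omega=\mathbb C$. In the rational case put $\mathcal R=Rat(\sigma(S))$ and $\Omega=Int(\sigma(S))$. The operator $S$ is $N$-cyclic, respectively rationally $N$-cyclic, if $N$ is the least number of vectors $F_1,\dots,F_N\in\mathcal H$ for which the vectors
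\[
x_f=f_1(S)F_1+\dots+f_N(S)F_N,\qquad f=(f_1,\dots,f_N)\in\mathcal R^N, \tag{1-1}
\]
are dense in $\mathcal H$. Fix such $F_1,\dots,F_N$. A point $\lambda$, required to lie in $\sigma(S)$ in the rational case, is a bounded point evaluation if there is a constant $c$ with
\[
|f(\lambda)|\le c\|x_f\|,\qquad f\in\mathcal R^N. \tag{1-2}
\]
It is an analytic bounded point evaluation if (1-2) holds with a single constant on some disk in $\Omega$ centered at $\lambda$. The two sets of points are denoted by $bpe(S)$ and $abpe(S)$.

The cyclic case goes back to \citet{thomson}, whose description of the closure of $\mathcal P$ in $L^2$ of a measure has the following consequence.

\begin{TTheorem}
If $S$ is pure and cyclic, then $abpe(S)=bpe(S)\neq\emptyset$.
\end{TTheorem}

\citet[p.~65]{conway} asked whether $abpe(S)$ is the interior of $bpe(S)$ when $S$ is rationally cyclic, and \citet{ce} showed that it is. \citet{yang} settled the question for every finite $N$. His theorem is the one we reprove.

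\begin{Theorem}[Yang]\label{main}
Let $S$ be a pure subnormal operator.

(1) If $S$ is $N$-cyclic, then $abpe(S)=bpe(S)$.

(2) If $S$ is rationally $N$-cyclic, then $abpe(S)=bpe(S)\cap Int(\sigma(S))$.
\end{Theorem}

Yang's argument extends the approach to Thomson's Theorem developed by \citet{brennan} and \citet{ars}. It rests on two deep results. The first is the theorem of \citet{tolsa03} on analytic capacity, which enters through semiadditivity and a capacitary weak type estimate. The second is Lemma B of \citet{ars}, a descendant of Thomson's coloring scheme, which bounds a polynomial at a point by its values off any set of small analytic capacity. A continuity lemma for Cauchy transforms, in the sense of capacitary density, links the two. The recent work of \citet{putinar} and \citet{gjwz} relies on the same ingredients.

We use none of these, and we do not use Thomson's Theorem. Suppose that $x_f$ is small while $f$ is large near a bounded point evaluation. By the maximum principle, $f$ is large on a connected open set of definite diameter. On that set, the Cauchy transform of a measure of small mass is then large as well, and we show directly that this cannot happen. Apart from basic real and complex analysis and the spectral theorem, the only input is the classical estimate for the Cauchy integral on Lipschitz graphs, stated in Section 2. The value of $N$ affects only the constants.

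Yang's application to the essential spectrum follows as in his paper.

\begin{Corollary}[Yang]\label{cor}
Let $S$ be pure and $N$-cyclic or rationally $N$-cyclic, and let $\lambda_0\in\Omega$. If $\dim\ker(S-\lambda_0)^*=N$, then $S-\lambda_0$ has closed range and $\lambda_0\in\sigma(S)\setminus\sigma_e(S)$.
\end{Corollary}

Section 2 contains the proofs, together with a remark on the origin of the ideas used in them.

\section{The Proofs}

A measure will mean a finite, compactly supported Borel measure $\nu=(\nu_1,\dots,\nu_d)$ on $\mathbb C$ with values in some $\mathbb C^d$. Put $|\nu|=\sum_k|\nu_k|$ and $\|\nu\|=|\nu|(\mathbb C)$. The Cauchy transform of $\nu$ and its mean modulus over disks are
\[
C\nu(z)=\int\frac{d\nu(w)}{w-z},\qquad A_r\nu(z)=\frac1{\pi r^2}\int_{B(z,r)}|C\nu|\,dA,
\]
where $dA$ is area measure. The integral of $|w-\cdot|^{-1}$ over a disk of radius $r$ is at most $2\pi r$. Hence $C\nu$ converges absolutely almost everywhere, and
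\[
A_r\nu(z)\le \frac{2\|\nu\|}{r}. \tag{2-1}
\]
We shall also use the maximal functions $A_*\nu=\sup_{r>0}A_r\nu$ and
\[
C_*\nu(z)=\sup_{r>0}\left|\int_{|w-z|\ge r}\frac{d\nu(w)}{w-z}\right|,\qquad
\Theta\nu(z)=\sup_{r>0}\frac{|\nu|(B(z,r))}{r}.
\]

Here is the result that we quote.

\begin{GTheorem}
For each $m>0$ there is a constant $c_m$ such that, for every $m$-Lipschitz function $\varphi:\mathbb R\to\mathbb R$, every scalar measure $\nu$ on $\mathbb C$ and every $t>0$, the set
\[
\{x\in\mathbb R:\ C_*\nu(x+i\varphi(x))>t\}
\]
has length at most $c_m\|\nu\|/t$.
\end{GTheorem}

This is the weak type form of the theorem of \citet{calderon} and \citet{cmm}. For general measures see \citet{mm}. Chapters 2 and 3 of \citet{tolsa14} contain a proof, in which the constant depends only on $m$. Two short proofs of the underlying $L^2$ bound are given by \citet{cjs}.

Theorem \ref{main} comes from the following estimate for representing measures. For a row vector $f$ of functions and a matrix $\mu=[\mu_{ij}]$ of measures, $f\mu$ denotes the measure with components $\sum_i f_i\mu_{ij}$.

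\begin{Theorem}\label{local}
For each $N$ there is a constant $K\ge1$ with the following property. Let $\mu=[\mu_{ij}]$ be an $N\times N$ matrix of measures supported in a compact set $X$. Let $\mathcal R=\mathcal P$, or let $\mathcal R=Rat(X)$ with $0\in Int(X)$. Suppose that

(1) $\int q\,d\mu_{ij}=\delta_{ij}\,q(0)$ for all $q\in\mathcal R$ and all $i,j$;

(2) $|\mu|(\{0\})<1/(8K)$.

\noindent Then there is $\delta>0$ such that
\[
|f(\lambda)|\le 8K\|f\mu\|,\qquad |\lambda|<\delta/2,\quad f\in\mathcal R^N.
\]
\end{Theorem}

We first deduce the results of Section 1. Purity is needed only to arrange condition (2), by means of the next lemma.

\begin{Lemma}\label{atom}
If $S$ is pure, then $E(\{0\})\mathcal H^\perp$ is dense in $\ker M$.
\end{Lemma}

\begin{proof}
The operator $E(\{0\})$ is the orthogonal projection onto $\ker M$. So if $y\in\ker M$ is orthogonal to $E(\{0\})\mathcal H^\perp$, then $y$ is orthogonal to $\mathcal H^\perp$. Thus $y\in\mathcal H$ and $Sy=0$. The restriction of $S$ to $\mathbb Cy$ is normal, so $y=0$.
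\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By definition, $abpe(S)\subset bpe(S)\cap\Omega$. For the converse, translate a given point of $bpe(S)\cap\Omega$ to $0$. There are $g_1,\dots,g_N\in\mathcal K$ with
\[
(x_f,g_j)=f_j(0),\qquad f\in\mathcal R^N.
\]
This remains true if vectors from $\mathcal H^\perp$ are added to the $g_j$. By Lemma \ref{atom} we may therefore assume that
\[
\sum_{i,j}\|F_i\|\,\|E(\{0\})g_j\|<\frac1{8K}.
\]
The measures $\mu_{ij}=(E(\cdot)F_i,g_j)$ are supported in $X=\sigma(S)$ and satisfy (1) and (2) of Theorem \ref{local}. The $j$th component of $f\mu$ is $(E(\cdot)x_f,g_j)$, whose total variation is at most $\|x_f\|\,\|g_j\|$. Hence
\[
|f(\lambda)|\le 8K\Big(\sum_j\|g_j\|\Big)\|x_f\|
\]
for all $\lambda$ in a fixed disk about $0$. Thus $0\in abpe(S)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\lambda_0=0$. For $g\in\ker S^*$ we have $(x_f,g)=\sum_i f_i(0)(F_i,g)$. So the conjugate linear map $g\mapsto((F_i,g))_i$ from $\ker S^*$ to $\mathbb C^N$ is injective, and hence onto. This shows that $0\in bpe(S)$.

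By Theorem \ref{main}, (1-2) holds with one constant $c$ on the closure of some disk $B=B(0,\delta)$. Apply it to $zf$ on $\partial B$. The maximum principle gives $\sup_B|f|\le c\|Sx_f\|/\delta$, and so
\[
\|x_f\|\le\|E(B)x_f\|+\|E(\mathbb C\setminus B)x_f\|\le\frac{c\max_i\|F_i\|+1}{\delta}\,\|Sx_f\|.
\]
Thus $S$ is bounded below, and it is Fredholm of index $-N$.
\end{proof}

The proof of Theorem \ref{local} requires two lemmas. The first says that a Cauchy transform of small mass cannot be large along a path of controlled length. The second removes the restriction on the length.

\begin{Lemma}\label{path}
Let $\nu$ be a $\mathbb C^d$-valued measure, and let $\Pi$ be a polygonal path from $a$ to $b$ of length at most $L|a-b|$. If $A_*\nu\ge t>0$ on $\Pi$, then
\[
|a-b|\le c(d,L)\,\frac{\|\nu\|}{t},
\]
where $c(d,L)$ depends only on $d$ and $L$.
\end{Lemma}

\begin{proof}
We begin with the standard inequality
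\[
A_*\nu\le C_*\nu+6\,\Theta\nu. \tag{2-2}
\]
Fix $z$ and $r$. By (2-1), the part of $\nu$ in $B(z,2r)$ contributes at most $4\Theta\nu(z)$ to $A_r\nu(z)$. The Cauchy transform of the remaining part has modulus at most $C_*\nu(z)$ at $z$. On $B(z,r)$ it differs from its value at $z$ by at most
\[
2r\int_{|w-z|\ge2r}\frac{d|\nu|(w)}{|w-z|^2}\le 4r\int_{2r}^\infty\frac{|\nu|(B(z,s))}{s^3}\,ds\le2\Theta\nu(z).
\]
This proves (2-2).

After a rigid motion, we may assume that $a=0$ and $b=D>0$. Let $z(s)$ be the arc length parametrization of $\Pi$. The continuous function $\re z(s)-s/(2L)$ starts at $0$ and ends at a value at least $D/2$. For $0\le u\le D/2$, let $s(u)$ be the first time at which it equals $u$, and put $w(u)=z(s(u))$. If $u<v$, then $s(u)<s(v)$ and
\[
\re w(v)-\re w(u)=v-u+\frac{s(v)-s(u)}{2L}\ge v-u+\frac{|w(v)-w(u)|}{2L}.
\]
Hence the points $w(u)$ lie on the graph of a $2L$-Lipschitz function. Moreover, the set $Y$ of their real parts has outer length at least $D/2$, because $\re w(u)\mapsto u$ is a $1$-Lipschitz map of $Y$ onto $[0,D/2]$.

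By (2-2), each point $w(u)$ satisfies $C_*\nu_k>t/(3d)$ for some $k$, or $\Theta\nu>t/12$. The Lipschitz Graph Theorem controls the first alternative. For the second, $\Theta\nu(z)$ is at most twice the Hardy--Littlewood maximal function, at $\re z$, of the projection of $|\nu|$ onto $\mathbb R$. So the outer length of $Y$ is at most $\|\nu\|/t$ times a constant depending only on $d$ and $L$.
\end{proof}

\begin{Lemma}\label{connected}
For each $d$ there is a constant $K_d\ge1$ with the following property. If $\nu$ is a $\mathbb C^d$-valued measure and $|C\nu|\ge1$ almost everywhere on a connected open set $U$, then
\[
\diam U\le K_d\|\nu\|.
\]
\end{Lemma}

\begin{proof}
Fix $\rho,R>0$. Call a pair $(\Gamma,\nu)$ admissible if $\Gamma$ is a path of diameter at most $R$, $\nu$ is a $\mathbb C^d$-valued measure, and $A_\rho\nu\ge1$ on $\Gamma$. Let
\[
\kappa=\sup\left\{\frac{\diam\Gamma}{\|\nu\|}:\ (\Gamma,\nu)\text{ admissible}\right\}.
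\]
By (2-1), admissible measures have $\|\nu\|\ge\rho/2$, so $\kappa$ is finite. In the situation of the lemma, any two points of $U$ are joined by a path in $U$, and this path is admissible with $\nu$ for small $\rho$ and large $R$. It therefore suffices to bound $\kappa$ by a constant depending only on $d$.

We may assume that $\kappa>32$. Choose an admissible pair $(\Gamma,\nu)$ with
\[
\kappa\|\nu\|\le2D,\qquad D=\diam\Gamma. \tag{2-3}
\]
Let $z\in\Gamma$. The continuous function $r\mapsto A_r\nu(z)$ is at least $1$ at $r=\rho$ and tends to $0$ at infinity. Choose $r=r(z)>\rho$ with
\[
A_r\nu(z)=\tfrac1{16}. \tag{2-4}
\]
Since $A_r\nu(z)\ge(\rho/r)^2$, we have $r\ge4\rho$. By (2-1) and (2-3), $r\le32\|\nu\|<2D$. We claim that the disk $B=B(z,r)$ satisfies
\[
r\le8\kappa\,|\nu|(B). \tag{2-5}
\]

This is clear if $|\nu|(B)\ge r/32$. Otherwise, let $\nu'$ be the restriction of $\nu$ to $B$. The function $h=C(\nu-\nu')$ is holomorphic in $B$. By (2-4) and (2-1), the mean of $|h|$ over $B$ is at most $\frac1{16}+\frac1{16}$. The mean value inequality on disks of radius $r/2$ then gives $|h|\le\frac12$ on $B(z,r/2)$.

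Some point of $\Gamma$ is at distance at least $D/2>r/4$ from $z$. Hence $\Gamma$ has a subpath $\Gamma'$ in the closure of $B(z,r/4)$ with $\diam\Gamma'\ge r/4$. Disks of radius $\rho$ centered on $\Gamma'$ lie in $B(z,r/2)$, so $A_\rho\nu'\ge\frac12$ on $\Gamma'$. Thus $(\Gamma',2\nu')$ is admissible, and $r/4\le2\kappa\|\nu'\|$ by the definition of $\kappa$. This proves (2-5).

By compactness and the Vitali covering lemma, there are finitely many disjoint disks $B_k=B(z_k,r_k)$, with $z_k\in\Gamma$ and $r_k=r(z_k)$, whose concentric triples $3B_k$ cover $\Gamma$. By (2-5) and (2-3),
\[
\sum_k r_k\le8\kappa\|\nu\|\le16D.
\]
The point is that $\kappa$ has disappeared from this bound.

Take $a,b\in\Gamma$ with $|a-b|=D$. Since $\Gamma$ is connected, there is a chain of distinct disks $3B_k$, each meeting the next, with $a$ in the first and $b$ in the last. Using one segment in each disk of the chain, we obtain a polygonal path $\Pi$ from $a$ to $b$ of length at most $6\sum_kr_k\le96D$. Each $\zeta\in\Pi$ lies in some $3B_k$. Then $B_k\subset B(\zeta,4r_k)$, and (2-4) gives $A_*\nu(\zeta)\ge1/256$. By Lemma \ref{path}, $D\le256\,c(d,96)\|\nu\|$. With (2-3), this yields $\kappa\le512\,c(d,96)$.
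\end{proof}

\begin{Remark}
(1) The estimate in Lemma \ref{connected} is known in substance. It can be derived from (2-2), Tolsa's results, and the fact that a continuum has analytic capacity at least a quarter of its diameter. \citet[Section 7]{ez} combine those capacity estimates to find Jordan curves avoiding an exceptional set. The lemma is also close to a dual form of the theorem of P. Jones that the capacities $\gamma$ and $\gamma_+$ are comparable on continua; see \citet{pajot}. The contribution here is the short proof above, and the use of the lemma in place of the coloring scheme and Lemma B.

(2) Comparing an almost extremal pair with its own localizations is an adaptation of the induction on scales of \citet{mtv} and \citet{tolsa03}. They complete the induction with a $T(b)$ theorem. For a connected set the covering disks line up along a path, so the Lipschitz Graph Theorem is enough. The extraction of a graph in Lemma \ref{path} is the rising sun argument, as in \citet{david}. The identity (2-6) below is a form of the usual difference quotient identity, which \citet{yang} also uses.
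\end{Remark}

\begin{proof}[Proof of Theorem \ref{local}]
Let $K=K_d$ with $d=N+N^2$. By (2), the restriction $\eta$ of $\mu$ to a sufficiently small disk about $0$ has $\|\eta\|\le1/(8K)$. The function $C(\mu-\eta)$ is bounded near $0$. So we can choose $\delta>0$ such that
\[
\delta\,|C(\mu-\eta)|\le\tfrac14\quad\text{on }B(0,\delta),
\]
and such that $B(0,\delta)\subset X$ in the rational case.

Let $f\in\mathcal R^N$ and put $\tau=f\mu$. By (1), $f(0)=\tau(\mathbb C)$, so $|f(0)|\le\|\tau\|$. For $\lambda\in B(0,\delta)$, the functions $(f_i(z)-f_i(\lambda))/(z-\lambda)$ belong to $\mathcal R$. Integrate them against $\mu_{ij}$, sum over $i$, and use (1). For almost every $\lambda\in B(0,\delta)$, this gives
\[
C\tau(\lambda)-f(\lambda)\,C\mu(\lambda)=\frac{f(\lambda)-f(0)}{\lambda}. \tag{2-6}
\]
Multiplying by $\lambda$ and using the choice of $\delta$, we obtain
\[
\tfrac34|f|\le\|\tau\|+\delta\,|C\tau|+\delta\,|f|\,|C\eta|\quad\text{almost everywhere on }B(0,\delta). \tag{2-7}
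\]

Suppose that $|f(\lambda_1)|>t>8K\|\tau\|$ for some $t$ and some $\lambda_1\in B(0,\delta/2)$. Let $U$ be the component of $\{\lambda\in B(0,\delta):|f(\lambda)|>t\}$ containing $\lambda_1$. If the closure of $U$ were contained in $B(0,\delta)$, the subharmonic function $|f|$ would equal $t$ on $\partial U$, contrary to the maximum principle. Hence $\diam U\ge\delta/2$.

On $U$ we have $\|\tau\|/|f|\le\frac18$, so dividing (2-7) by $|f|$ gives
\[
\tfrac12\le\delta\left(\frac{|C\tau|}{t}+|C\eta|\right)\quad\text{almost everywhere on }U.
\]
Lemma \ref{connected} therefore applies to the $\mathbb C^d$-valued measure $\nu=2\delta\,(\tau/t,\ \eta)$, and
\[
\frac\delta2\le\diam U\le2\delta K\left(\frac{\|\tau\|}{t}+\|\eta\|\right)<2\delta K\left(\frac1{8K}+\frac1{8K}\right)=\frac\delta2.
\]
This contradiction proves the theorem.
\end{proof}

\begin{Example}
The case $N=1$ of Theorem \ref{local} also gives the existence part of Thomson's Theorem, for every exponent. Let $\omega$ be a positive measure, let $1\le p<\infty$, and suppose that $\mathcal P$ is not dense in $L^p(\omega)$. Then evaluation of polynomials is uniformly bounded on some disk with respect to the $L^p(\omega)$ norm.
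\end{Example}

\begin{proof}
Choose a nonzero $g$ in the dual space $L^{p'}(\omega)$ that annihilates $\mathcal P$. Since $\bar\partial C(g\omega)=-\pi g\omega$, the function $C(g\omega)$ is nonzero on a set of positive area. After translating and rescaling $g$, we may assume that $C(g\omega)$ converges absolutely at $0$, that $g\omega$ has no atom there, and that $C(g\omega)(0)=1$. Then $\mu=z^{-1}g\omega$ satisfies (1) and (2). For $q\in\mathcal P$, Theorem \ref{local} applied to $zq$ gives
\[
|\lambda\, q(\lambda)|\le8K\|g\|_{L^{p'}(\omega)}\|q\|_{L^p(\omega)},\qquad|\lambda|<\delta/2.
\]
This bounds $q$ on the circle $|\lambda|=\delta/4$, and hence inside it.
\end{proof}

\end{document}
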